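\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathcal S}
\newcommand{\pp}{\mathrm p}

\begin{document}
\title[Decay in a half-space for the Zakharov-Kuznetsov equation]{On the decay in a half-space of solutions to the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two solutions of the Zakharov-Kuznetsov equation
\[
\partial_tu+\partial_x\Delta u+u\partial_xu=0
\]
in $\R^d$ that initially agree on a half-space whose inner normal makes an angle of at most $\pi/3$ with the positive $x$-axis. We prove that either they coincide or, at each later time, their difference decays in that half-space at exactly the rate of the Airy function. We also obtain uniqueness from one-sided decay at two times, with an explicit threshold. This threshold and the angle $\pi/3$ are optimal for the linear differential inequality used in the proof.
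\end{abstract}
\maketitle

\section{Introduction}
This article concerns real solutions of the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u+u\partial_xu=0,\qquad X=(x,y)\in\R\times\R^{d-1},\quad t\in[0,T],
\end{equation}
where $d\ge2$ and $\Delta$ is the Laplacian in $X$. The equation was introduced in \cite{ZK} to model ion-acoustic waves in a magnetized plasma. We ask how small the difference of two distinct solutions can be in a half-space at two different times.

For the Korteweg-de Vries (KdV) equation, Kenig, Ponce and Vega \cite{KPV} showed that only the zero solution can be supported in a half-line at two times. Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} replaced the support condition by decay like $e^{-ax_+^{3/2}}$, with $a$ large, for the difference of two solutions.

For \eqref{ZK} with $d=2$, Panthee \cite{P} proved that a smooth solution supported in a fixed square during a time interval is zero. Bustamante, Isaza and Mej\'{\i}a \cite{BIM1} obtained the same conclusion for solutions in $C([0,1];H^4)\cap C^1([0,1];L^2)$ with compact support at only two times. In \cite{BIM2} they treated differences of solutions that decay like $e^{-a|X|^{3/2}}$ with $a$ large, and this was extended to $d=3$ in \cite{BJM}. The strongest result that we know is due to Cossetti, Fanelli and Linares \cite{CFL}:

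\begin{Theorem}\label{known}
There is a constant $a_0$ with the following property. Let $d=2$, $\epsilon>0$, and let
\[
u_1,u_2\in C\big([0,1];H^4\cap L^2((1+|x|)^{2(4/3+\epsilon)}dxdy)\big)\cap C^1([0,1];L^2)
\]
be solutions of \eqref{ZK}. If $u_1-u_2\in L^2(e^{a|x|^{3/2}}dxdy)$ at $t=0$ and at $t=1$ for some $a>a_0$, then $u_1\equiv u_2$.
\end{Theorem}

Here the decay is two-sided, each solution must lie in a weighted space, and $a_0$ is not specified. We remove these three restrictions, in every dimension. Fix a unit vector $\omega\in\R^d$, and write
\[
z:=\omega\cdot X,\qquad z_+:=\max\{z,0\},\qquad \kappa:=\omega_1,\qquad \|\cdot\|:=\|\cdot\|_{L^2(\R^d)}.
\]
Our main result identifies the exact rate of decay.

\begin{Theorem}\label{main}
Let $s>\frac d2+1$, let $u_1,u_2\in C([0,T];H^s(\R^d))$ be distinct solutions of \eqref{ZK}, and put $w:=u_1-u_2$. Let $\kappa\ge\frac12$. Suppose that $w(0)$ vanishes on a half-space $\{z>B\}$ or, more generally, that $e^{az_+^{3/2}}w(0)\in L^2$ for all $a>0$. Then, for every $t\in(0,T]$,
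\begin{equation}\label{airy}
\lim_{R\to\infty}R^{-3/2}\log\|w(t)\|_{L^2(z>R)}=-\frac{2}{3\sqrt{3\kappa t}}\,.
\end{equation}
\end{Theorem}

The right-hand side is the decay rate of $\operatorname{Ai}(R/(3\kappa t)^{1/3})$. Upper bounds of this kind are known; see \cite{ILP}, \cite{IL} for KdV and \cite{CFL} for \eqref{ZK}. The new point is that \emph{every} nonzero difference satisfies the matching lower bound.

Equation \eqref{ZK} is invariant under $(X,t)\mapsto(-X,T-t)$. Therefore, \emph{if $|\kappa|\ge\frac12$, two solutions that agree on $\{z>B\}$ at two times are equal}. The case $d=2$, $u_2=0$, $\omega=(1,0)$ already contains the theorem of \cite{BIM1}.

To treat finite rates of decay at both times, define $\gamma(r):=(e^r/r)^{3/2}$ and
\begin{equation}\label{Theta}
\Theta(\alpha,\beta):=\frac32\sup_{0<r_0<r_1}\ \min\Big\{\frac{\alpha}{\gamma(r_0)},\frac{\beta}{\gamma(r_1)}\Big\}\int_{r_0}^{r_1}\gamma(r)\,dr,\qquad\alpha,\beta>0.
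\end{equation}
This is finite because $|\int_1^r\gamma|\le C\gamma(r)$. It is nondecreasing in each variable and homogeneous of degree one, and hence continuous. We will also refer to the condition
\begin{equation}\label{H}
\sup_{t\in[0,T]}\|e^{\lambda z}w(t)\|<\infty\quad\text{for all }\lambda>0.
\end{equation}

\begin{Theorem}\label{two}
Let $s>\frac d2+1$, let $u_1,u_2\in C([0,T];H^s(\R^d))$ be solutions of \eqref{ZK}, and put $w:=u_1-u_2$. Assume either that $\kappa\ge\frac12$, or that $\kappa>0$ and \eqref{H} holds. If $a,b>0$,
\begin{equation}\label{ab}
e^{az_+^{3/2}}w(0)\in L^2,\qquad e^{bz_+^{3/2}}w(T)\in L^2,
\end{equation}
and $\kappa T>\frac4{27}\Theta(a^{-2},b^{-2})$, then $w\equiv0$.
\end{Theorem}

Taking $\omega=(1,0,\dots,0)$ gives Theorem \ref{known} and the uniqueness theorems of \cite{BIM2} and \cite{BJM}. It also follows that two solutions which agree on $\{z>B\}\times[0,T]$ are equal whenever $\kappa\ne0$.

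Numerically, $\Theta(1,1)\approx1.954$, so for $a=b$ the threshold is $a\sqrt{\kappa T}\approx0.538$. For $\kappa\ge\frac12$, Theorem \ref{main} applied to a small solution with data in $C_c^\infty$ shows that uniqueness fails when $a\sqrt{\kappa T}<2/(3\sqrt3)\approx0.385$.

We prove both theorems for a larger class of functions. Let $P:=\partial_t+\partial_x\Delta$, and let $[f](z)$ denote the $L^2$ norm of $f$ on the hyperplane $\{\omega\cdot X=z\}$. We call a real function $w\in C([0,T];H^2)$ \emph{admissible} if, for some constant $M$,
\begin{equation}\label{lin}
Pw+V\partial_xw=F,\qquad [F(t)](z)\le M[w(t)](z)\quad\text{for a.e. }(z,t),
\end{equation}
where $V$ is real and continuous, $V$ and $\partial_xV$ are bounded, and
\[
v(x):=\sup_{y,t}|V(x,y,t)|\quad\text{belongs to }L^2(\R).
\]
The quantity that we follow is
\[
h(\lambda,t):=\log\|e^{\lambda z}w(t)\|.
\]
The first ingredient is a set of energy estimates in the style of Kato \cite{K}. The condition on $\kappa$ in part (iii) is the closure of the one that governs the propagation of regularity and decay in \cite{M} and \cite{MR}.

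\begin{Theorem}\label{apriori}
(i) The difference of two solutions of \eqref{ZK} in $C([0,T];H^s)$, $s>\frac d2+1$, is admissible for every $\omega$.

(ii) If $w\not\equiv0$ is admissible, then $w(t)\ne0$ for every $t$.

(iii) If, in addition, $\kappa\ge\frac12$ and $e^{\lambda z}w(0)\in L^2$ for all $\lambda>0$, then \eqref{H} holds, and there is a constant $C$ such that
\[
h(\lambda,t)\le h(\lambda,0)+\kappa t\lambda^3+C(1+\lambda)\quad\text{for all }\lambda>0,\ t\in[0,T].
\]
\end{Theorem}

The second and principal ingredient is a Carleman type estimate, written as a convexity inequality. It holds in every direction $\omega$.

\begin{Theorem}\label{Carleman}
Let $w\not\equiv0$ be admissible and satisfy \eqref{H}. Let $\ell$ be a positive function on $[t_0,t_1]\subset[0,T]$ such that $1/\ell$ is affine, and set
\[
\Psi_n(t):=\frac{h(n\ell(t),t)}{n\ell(t)}-2\kappa n^2\int_{t_0}^t\ell^2 .
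\]
Then there is a constant $C$ such that, for all real $n\ge1$ and all $\theta\in(0,1)$,
\begin{equation}\label{convex}
\Psi_n\big((1-\theta)t_0+\theta t_1\big)\le(1-\theta)\Psi_n(t_0)+\theta\Psi_n(t_1)+Cn.
\end{equation}
\end{Theorem}

The proof uses the logarithmic convexity method of Agmon and Nirenberg \cite{AN}, together with Kato's local smoothing to absorb the first order term. The idea of optimizing over time-dependent weights comes from the work of Escauriaza, Kenig, Ponce and Vega on Hardy's uncertainty principle for Schr\"odinger equations \cite{EKPV2}, \cite{EKPV3}. For our weights the relevant commutator is a scalar, so nothing is lost in the leading constant. In fact, neither the threshold nor the angle can be improved for admissible functions:

\begin{Theorem}\label{sharp}
(i) Let $\omega=(1,0,\dots,0)$ and $T<\frac4{27}\Theta(a^{-2},b^{-2})$. Then there is an admissible $w\not\equiv0$ that satisfies \eqref{ab}.

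(ii) Let $|\kappa|<\frac12$ and $T>0$. Then there is an admissible $w\not\equiv0$ such that $w(0)$ and $w(T)$ are supported in a slab $\{|z|\le B\}$.

In both cases $V=0$, and $w$ can be taken in $C([0,T];H^s)$ for any given $s$.
\end{Theorem}

These examples are not solutions of \eqref{ZK}, and we do not claim that their $F$ is a bounded pointwise multiple of $w$. Thus, for the nonlinear equation, the rate in Theorem \ref{main} is exact, but we leave open the best threshold for finite $a$, and the two-time problem for $|\kappa|<\frac12$.

Sections 2 and 3 contain the proofs of Theorems \ref{apriori} and \ref{Carleman}. From these we deduce Theorems \ref{main} and \ref{two} in Section 4. The examples are constructed in Section 5. The letters $C$ and $c$ stand for positive constants whose values may vary, and $\langle\cdot,\cdot\rangle$ is the real inner product of $L^2(\R^d)$.

\section{A priori estimates (Proof of Theorem \ref{apriori})}

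We begin with the maximal function bound required of $V$.

\begin{lemma}\label{maximal}
If $u\in C([0,T];H^s)$ solves \eqref{ZK} and $s>\frac d2+1$, then $\sup_{y,t}|u|\in L^2(\R_x)$.
\end{lemma}

\begin{proof}
Let $u=\sum u_N$, $N=1,2,4,\dots$, be a Littlewood-Paley decomposition in $X$. Since $H^s$ is an algebra, $\partial_tu\in C([0,T];H^{s-3})$. Hence $\|u_N(t)\|+N^{-3}\|\partial_tu_N(t)\|\le CN^{-s}$. For fixed $x$, Bernstein's inequality in $y$ and the fundamental theorem of calculus in $t$ give
\[
\sup_{y,t}|u_N|^2\le CN^{d-1}\int_0^T\big(N^3\|u_N\|_{L^2_y}^2+N^{-3}\|\partial_tu_N\|_{L^2_y}^2\big)dt.
\]
Thus $\|\sup_{y,t}|u_N|\|_{L^2_x}\le CN^{d/2+1-s}$, which is summable in $N$.
\end{proof}

For $\lambda,\epsilon>0$ we use the bounded weights $\phi_\epsilon(z):=e^{2\lambda z}/(1+\epsilon e^{2\lambda z})$. They increase to $e^{2\lambda z}$ as $\epsilon\downarrow0$, their derivatives converge pointwise, and
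\[
\phi_\epsilon'\ge0,\qquad|\phi_\epsilon^{(j)}|\le(2\lambda)^j\phi_\epsilon\quad(j=1,2,3).
\]

\begin{lemma}\label{gradient}
If $w\in C([0,T];H^2)$ satisfies \eqref{H}, then $e^{\lambda z}w$ and $e^{\lambda z}\nabla w$ belong to $C([0,T];L^2)$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Integrating by parts,
\[
\int\phi_\epsilon|\nabla w|^2=-\int\phi_\epsilon w\Delta w+\frac12\int\phi_\epsilon''w^2\le\|e^{2\lambda z}w\|\|\Delta w\|+2\lambda^2\|e^{\lambda z}w\|^2 .
\]
So $\nabla w$ also satisfies \eqref{H}. Continuity follows by applying the inequality $\|e^{\lambda z}f\|^2\le\|e^{2\lambda z}f\|\|f\|$ to time increments of $w$ and $\nabla w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The difference $w=u_1-u_2$ solves \eqref{lin} with $V=u_1$ and $F=-w\partial_xu_2$. Part (i) therefore follows from Sobolev's embedding and Lemma \ref{maximal}.

Now let $w$ be admissible, so that $\partial_tw\in L^\infty([0,T];H^{-1})$. Put
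\[
q(\xi):=\kappa|\xi|^2+2\xi_1(\omega\cdot\xi).
\]
If $\phi(z)$ is smooth and bounded together with its derivatives, multiplying \eqref{lin} by $2\phi w$ and integrating by parts yields
\begin{equation}\label{energy}
\frac d{dt}\int\phi w^2=-\int\phi'q(\nabla w)+\int\big(\kappa\phi'''+\kappa\phi'V+\phi\,\partial_xV\big)w^2+2\int\phi wF .
\end{equation}
For $\phi\ge0$, the last term is at most $2M\int\phi w^2$ in absolute value. Taking $\phi=1$ gives $|\frac d{dt}\|w\|^2|\le C\|w\|^2$, which proves (ii).

The eigenvalues of $q$ are $2\kappa+1$, $2\kappa-1$ and, if $d>2$, $\kappa$. Hence $q\ge0$ when $\kappa\ge\frac12$. In that case \eqref{energy} with $\phi=\phi_\epsilon$ gives $\frac d{dt}\int\phi_\epsilon w^2\le C_\lambda\int\phi_\epsilon w^2$. Gronwall's lemma and monotone convergence then give \eqref{H}.

By Lemma \ref{gradient} we may now let $\epsilon\to0$ in the integrated form of \eqref{energy}, so that \eqref{energy} holds for $\phi=e^{2\lambda z}$. Set $f:=e^{\lambda z}w$. Since $q(\omega)=3\kappa$,
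\[
\int e^{2\lambda z}q(\nabla w)=\int q(\nabla f-\lambda f\omega)=\int q(\nabla f)+3\kappa\lambda^2\|f\|^2\ge3\kappa\lambda^2\|f\|^2.
\]
Therefore $\frac d{dt}\|f\|^2\le\big(-6\kappa\lambda^3+8\kappa\lambda^3+C(1+\lambda)\big)\|f\|^2$, and (iii) follows.
\end{proof}

\section{An estimate of Carleman type (Proof of Theorem \ref{Carleman})}

Write $\lambda(t):=n\ell(t)$ and $\partial_\omega:=\omega\cdot\nabla$, and define
\begin{gather*}
Q:=\kappa\Delta+2\partial_x\partial_\omega,\qquad K:=\partial_x+2\kappa\partial_\omega,\\
\D:=\partial_t+\partial_x\Delta+\lambda^2K,\qquad\Sy:=\lambda'z+\lambda Q+\kappa\lambda^3 .
\end{gather*}
The operator $\Sy$ is symmetric, and $\D-\partial_t$ is antisymmetric.

\begin{lemma}\label{commutator}
We have $e^{\lambda z}Pe^{-\lambda z}=\D-\Sy$ and $[\D,\lambda^{-2}\Sy]=4\kappa\lambda'$.
\end{lemma}

\begin{proof}
The first identity follows from
\[
(\partial_x-\kappa\lambda)(\Delta-2\lambda\partial_\omega+\lambda^2)=\partial_x\Delta-\lambda Q+\lambda^2K-\kappa\lambda^3.
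\]
For the second, put $k:=1/\lambda$. Then $k'$ is constant and $\lambda^{-2}\Sy=-k'z+kQ+\kappa\lambda$. Since $[\partial_x\Delta,z]=Q$ and $[K,z]=3\kappa$,
\[
[\D,\lambda^{-2}\Sy]=k'Q+\kappa\lambda'-k'(Q+3\kappa\lambda^2)=4\kappa\lambda'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Carleman}]
Set
\[
f:=e^{\lambda z}w,\qquad H:=\log\|f\|,\qquad g:=\frac f{\|f\|},\qquad E:=\frac{e^{\lambda z}Pw}{\|f\|}.
\]
By Theorem \ref{apriori}(ii) and Lemma \ref{gradient}, $\|f\|$ is continuous and positive on $[t_0,t_1]$.

We first argue with $w$ replaced by $w_\epsilon:=\rho_\epsilon*w$, where $\rho_\epsilon$ is a compactly supported mollifier in $X$. All spatial derivatives of $w_\epsilon$ and $\partial_tw_\epsilon$ lie in $L^\infty([0,T];L^2(e^{2\Lambda z}dX))$ for every $\Lambda\ge0$. Moreover, for fixed $n$, Lemma \ref{gradient} and \eqref{lin} show that, as $\epsilon\to0$,
\begin{equation}\label{limit}
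\begin{aligned}
e^{\lambda z}w_\epsilon&\to f&&\text{in }C([t_0,t_1];H^1),\\
e^{\lambda z}Pw_\epsilon&\to e^{\lambda z}Pw&&\text{in }L^2(\R^d\times[t_0,t_1]).
\end{aligned}
\end{equation}
In particular, $e^{\lambda z}w_\epsilon$ is nonzero at every time when $\epsilon$ is small. These facts justify the computations up to \eqref{almost}, in which the constants are independent of $\epsilon$, $n$ and $\theta$.

By Lemma \ref{commutator}, $\D g=\Sy g-H'g+E$. Also $\langle\D g,g\rangle=0$, because $\|g\|=1$. Thus $N:=\lambda^{-2}\langle\Sy g,g\rangle$ satisfies
\begin{equation}\label{Hprime}
\lambda^{-2}H'=N+\lambda^{-2}\langle E,g\rangle
\end{equation}
and
\begin{align}
N'&=4\kappa\lambda'+2\lambda^{-2}\langle\Sy g,\D g\rangle
=4\kappa\lambda'+2\lambda^{-2}\langle\D g-E,\D g\rangle\notag\\
&\ge4\kappa\lambda'+\lambda^{-2}\big(\|\D g\|^2-\|E\|^2\big).\label{Nprime}
\end{align}

We use the positive term $\|\D g\|^2$ to control $\partial_xg$. The function $v$ is bounded, Lipschitz and square integrable, so $\mu(x):=\int_{-\infty}^xv^2$ belongs to $W^{2,\infty}$. Since $\partial_tg=\D g-\partial_x\Delta g-\lambda^2Kg$, integration by parts gives
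\begin{align*}
\frac d{dt}\int\mu g^2={}&2\langle\mu g,\D g\rangle-\int v^2\big(3(\partial_xg)^2+|\nabla_yg|^2\big)\\
&-4\int vv'g\,\partial_xg+(1+2\kappa^2)\lambda^2\int v^2g^2 .
\end{align*}
By Young's inequality and $\|g\|=1$,
\begin{equation}\label{kato}
\|\D g\|^2\ge2\|v\partial_xg\|^2+\frac d{dt}\int\mu g^2-Cn^2 .
\end{equation}

Let $t_\theta:=(1-\theta)t_0+\theta t_1$. Define $\Gamma(t):=(1-\theta)(t-t_0)$ for $t\le t_\theta$, and $\Gamma(t):=\theta(t_1-t)$ for $t\ge t_\theta$. For a Lipschitz function $\psi$ on $[t_0,t_1]$,
\[
\delta(\psi):=(1-\theta)\psi(t_0)+\theta\psi(t_1)-\psi(t_\theta)=-\int\Gamma'\psi'\,dt .
\]
As $1/\lambda$ is affine and $\Gamma$ vanishes at both endpoints, integration by parts and \eqref{Hprime} give
\[
\delta\Big(\frac H\lambda\Big)=-\int(\Gamma\lambda)'\lambda^{-2}H'\,dt=\int\Gamma\lambda N'\,dt-\int(\Gamma\lambda)'\lambda^{-2}\langle E,g\rangle\,dt .
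\]
We insert \eqref{Nprime} and \eqref{kato} here. Observe that
\[
\int4\kappa\Gamma\lambda\lambda'\,dt=\delta\Big(2\kappa\int_{t_0}^t\lambda^2\Big),\qquad
\Big|\int\frac\Gamma\lambda\Big(\frac d{dt}\int\mu g^2\Big)dt\Big|\le\frac Cn ,
\]
the latter after integrating by parts in $t$. We obtain
\begin{equation}\label{almost}
\delta(\Psi_n)\ge\int\frac\Gamma\lambda\big(2\|v\partial_xg\|^2-\|E\|^2\big)dt-\frac Cn\int|\langle E,g\rangle|\,dt-Cn .
\end{equation}
By \eqref{limit}, this inequality passes to the limit and holds for $w$ itself.

For $w$, equation \eqref{lin} gives $E=-V\partial_xg+\kappa\lambda Vg+G$ with $\|G\|\le M$. Hence $\|E\|^2\le2\|v\partial_xg\|^2+Cn^2$. Since $-\langle V\partial_xg,g\rangle=\frac12\int(\partial_xV)g^2$, we also have $|\langle E,g\rangle|\le Cn$. Therefore $\delta(\Psi_n)\ge-Cn$, which is \eqref{convex}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{two}}

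By Theorem \ref{apriori}(i), it suffices to prove both theorems for an admissible $w$. Suppose that $w\not\equiv0$. Under the hypotheses of either theorem \eqref{H} holds, by assumption or by Theorem \ref{apriori}(iii). Define
\[
\underline A(t):=\liminf_{\lambda\to\infty}\lambda^{-3}h(\lambda,t),\qquad\overline A(t):=\limsup_{\lambda\to\infty}\lambda^{-3}h(\lambda,t).
\]
Since $w(t)\ne0$, we have $h(\lambda,t)\ge-C_t(1+\lambda)$. Also $\sup_z(\lambda z-az_+^{3/2})=4\lambda^3/(27a^2)$. Consequently,
\begin{equation}\label{basic}
\underline A(t)\ge0,\qquad\text{and}\qquad\overline A(t)\le\frac4{27a^2}\quad\text{if }e^{az_+^{3/2}}w(t)\in L^2 .
\end{equation}

The next lemma is a special case of the G\"artner-Ellis theorem, and we include its short proof.

\begin{lemma}\label{tail}
If $\lambda^{-3}\log\|e^{\lambda z}f\|\to A\in(0,\infty)$ as $\lambda\to\infty$, then
\[
\lim_{R\to\infty}R^{-3/2}\log\|f\|_{L^2(z>R)}=-\frac2{3\sqrt{3A}}.
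\]
\end{lemma}

\begin{proof}
For the upper bound, take $R=3A\lambda^2$. Then
\[
\|f\|_{L^2(z>R)}\le e^{-\lambda R}\|e^{\lambda z}f\|=e^{-(2A+o(1))\lambda^3}.
\]
For the lower bound, fix $0<\epsilon<\frac12$ and put $R_\pm:=3A(1\pm2\epsilon)\lambda^2$. The $L^2$ norms of $e^{\lambda z}f$ on $\{z\ge R_+\}$ and on $\{z\le R_-\}$ are at most, respectively,
\[
e^{\mp\epsilon\lambda R_\pm}\|e^{(1\pm\epsilon)\lambda z}f\|=\exp\big(A\lambda^3(1-3\epsilon^2\pm\epsilon^3+o(1))\big).
\]
Both are $o(\|e^{\lambda z}f\|)$. Thus, for large $\lambda$,
\[
\|f\|_{L^2(z>R_-)}\ge\tfrac12e^{-\lambda R_+}\|e^{\lambda z}f\|=e^{-A(2+6\epsilon+o(1))\lambda^3}.
\]
Choose $\lambda$ so that $R_-=R$, let $R\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{basic}, $\overline A(0)=0$. Theorem \ref{apriori}(iii) then gives $\overline A(t)\le\kappa t$, so
\[
\sigma:=\inf_{0<t\le T}\frac{\underline A(t)}{\kappa t}\in[0,1].
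\]
By Lemma \ref{tail}, it remains to show that $\sigma=1$.

Fix $t_1\in(0,T]$ and $r\in(0,1)$. Apply Theorem \ref{Carleman} on $[0,t_1]$ with $\ell(0)=r$ and $\ell(t_1)=1$. Since $1/\ell$ is affine, $\int_0^t\ell^2=tr\ell(t)$. Divide \eqref{convex} by $n^2$ and let $n\to\infty$ along a sequence that realizes $\underline A(t_1)$. For $0<t<t_1$ this gives
\[
\ell(t)^2\underline A(t)-2\kappa tr\ell(t)\le\frac t{t_1}\big(\underline A(t_1)-2\kappa t_1r\big).
\]
Use $\underline A(t)\ge\sigma\kappa t$, divide by $\kappa t$, and let $t\to0$. We find
\[
\sigma r^2+2r(1-r)\le\frac{\underline A(t_1)}{\kappa t_1}.
\]
Taking the infimum over $t_1$ gives $\sigma(1-r^2)\ge2r(1-r)$, that is, $\sigma\ge2r/(1+r)$. Letting $r\to1$, we conclude that $\sigma=1$.
\end{proof}

For Theorem \ref{two} we need the solutions of $3AA''=2(1-A')^2$. Given $c>0$ and $t_*\in\R$, define $A_*$ on $\R$ parametrically by
\begin{equation}\label{param}
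t=t_*+\frac32c\int_1^r\gamma,\qquad A_*(t)=c\gamma(r),\qquad 0<r<\infty.
\end{equation}
Then $A_*'=1-1/r$ and $3A_*A_*''=2/r^2=2(1-A_*')^2$. The minimum of $A_*$ is attained at $t_*$.

\begin{lemma}\label{ode}
Let $A$ be a positive $C^2$ function on $[\tau_0,\tau_1]$ with $3AA''\ge2(1-A')^2$. Then $\tau_1-\tau_0\le\Theta(A(\tau_0),A(\tau_1))$.
\end{lemma}

\begin{proof}
The function $A$ is convex, and $A''>0$ wherever $A'=0$. So it has a unique minimum point $t_*$, with $A'>0$ to the right of $t_*$ and $A'<0$ to the left. Choose $c$ in \eqref{param} so that $A_*(t_*)=A(t_*)$.

For $\nu<1$, let
\[
J(\nu):=\int_0^\nu\frac{3\nu'}{2(1-\nu')^2}\,d\nu'.
\]
This function is nonnegative, and it increases with $|\nu|$ on each side of $0$. Where $A'<1$, the derivative of $J(A')-\log A$ is nonnegative to the right of $t_*$ and nonpositive to the left. The corresponding quantity for $A_*$ is constant. Hence
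\[
J(A')\ge\log\frac A{A(t_*)},\qquad J(A_*')=\log\frac{A_*}{A(t_*)}.
\]
It follows that, on each side of $t_*$, we have $|A'|\ge|A_*'|$ at points where $A$ and $A_*$ take the same value. This is also true where $A'\ge1$, since $A_*'<1$. Comparing the inverse functions on each side, we get $A\ge A_*$ on $[\tau_0,\tau_1]$.

If $r_j$ is the parameter that corresponds to $\tau_j$ in \eqref{param}, then $c\gamma(r_j)\le A(\tau_j)$ and $\tau_1-\tau_0=\frac32c\int_{r_0}^{r_1}\gamma$. The lemma now follows from \eqref{Theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Put $\alpha:=4/(27a^2)$ and $\beta:=4/(27b^2)$. Divide \eqref{convex} by $n^2$ and take upper limits. With $\ell=1$, and using \eqref{basic}, we obtain
\begin{equation}\label{chord}
0\le\overline A(t)\le(1-t/T)\alpha+(t/T)\beta .
\end{equation}
With a general $\ell$, we obtain that
\begin{equation}\label{family}
\ell^2\overline A-2\kappa\int^t\ell^2\quad\text{is convex}
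\end{equation}
on every subinterval of $[0,T]$ where $1/\ell$ is positive and affine.

Let $\rho_\epsilon\ge0$ now be a mollifier in $t$ supported in $[-\epsilon,\epsilon]$, and put $A:=\rho_\epsilon*\overline A+\epsilon$ on $(\epsilon,T-\epsilon)$. The family of functions $\ell$ is invariant under translations, and each $\ell^2$ is convex. So the smooth positive function $A$ also has property \eqref{family}.

Given a point $t$ and a real number $\nu$, choose $\ell$ near $t$ with $\ell(t)=1$ and $\ell'(t)=\nu$. Then $\ell''(t)=2\nu^2$, and convexity at $t$ reads
\[
A''+4\nu(A'-\kappa)+6\nu^2A\ge0 .
\]
Since $\nu$ is arbitrary, $3AA''\ge2(\kappa-A')^2$. Apply Lemma \ref{ode} to $\tau\mapsto A(\tau/\kappa)$ for $\tau/\kappa\in[2\epsilon,T-2\epsilon]$. By \eqref{chord},
\[
\kappa(T-4\epsilon)\le\Theta(\alpha+C\epsilon,\beta+C\epsilon).
\]
Letting $\epsilon\to0$ gives $\kappa T\le\frac4{27}\Theta(a^{-2},b^{-2})$, contrary to the hypothesis. Hence $w\equiv0$.
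\end{proof}

\section{Examples (Proof of Theorem \ref{sharp})}

In both examples we add up approximate solutions, each of which is cut off where another one dominates, in the spirit of Meshkov \cite{Me}. The summands are orthogonal on each hyperplane $\{z=\text{const}\}$, so they cannot cancel. We take $V=0$, and we must prove that $[Pw]\le C[w]$.

\begin{proof}[Proof of (i)]
Here $z=x$. By \eqref{Theta}, some function \eqref{param} satisfies $A_*(0)<4/(27a^2)$ and $A_*(T)<4/(27b^2)$. For small $\epsilon>0$, the function $A:=A_*+\epsilon$ satisfies these two inequalities, and also
\[
A'<1,\qquad3AA''>2(1-A')^2.
\]
Let $\varphi(x,t):=\frac23x^{3/2}(3A(t))^{-1/2}$ for $x>0$. It suffices to construct an admissible $w\not\equiv0$ with $[w]\le Ce^{-\varphi}$ for large $x$.

With $\lambda:=\varphi_x$, we have
\[
\varphi_t=-A'\lambda^3,\quad\varphi_{xx}=\frac1{6A\lambda},\quad\varphi_{xt}=-\frac{A'\lambda}{2A},\quad\varphi_{tt}=\Big(\frac{3(A')^2}{2A}-A''\Big)\lambda^3 .
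\]
At a point $\pp=(x_0,t_0)$ of $\mathcal K:=[1,4]\times[0,T]$, put $\eta^2:=(1-A')\lambda^2$ and $\nu:=3\lambda^2-\eta^2$. Then, at $\pp$,
\[
\varphi_{tt}+2\nu\varphi_{xt}+\nu^2\varphi_{xx}=-\frac{\lambda^3}{3A}\big(3AA''-2(1-A')^2\big)<0.
\]
Let $\psi$ be the first order Taylor polynomial of $\varphi$ at $\pp$ plus $\Lambda(x-x_0-\nu(t-t_0))^2$. By the last inequality and compactness, there are a large $\Lambda$ and a small $\delta\in(0,\frac12)$, independent of $\pp$, such that at all points $\pp'$ with $|\pp'-\pp|\le\delta$,
\[
c|\pp'-\pp|^2\le\psi-\varphi\le C|\pp'-\pp|^2,\qquad|\psi_t+\psi_x^3-\eta^2\psi_x|\le C|\pp'-\pp|^2.
\]
In the last estimate, the constant term vanishes by the choice of $\eta$, and the linear term by the choice of $\nu$.

Fix a smooth cutoff $\chi$ supported in the disc of radius $\delta$ about $0$ and equal to $1$ near $0$. Let $n$ run over the powers of $2$ that are at least $n_0$, where $n_0$ is a large power of $2$. For each $n$, let $\pp$ run over a maximal $n^{-3/2}$-separated subset of $\mathcal K$. Enumerate the pairs $(n,\pp)$ by $j\ge1$, and define
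\begin{gather*}
\pp':=(x/n^2,t),\qquad D_j:=n^{3/2}|\pp'-\pp|,\\
U_j(x,t):=\chi(\pp'-\pp)e^{-n^3\psi(\pp')},\qquad P_j:=\partial_t+\partial_x^3-n^2\eta^2\partial_x .
\end{gather*}
We have $n^3\varphi(\pp')=\varphi(x,t)$ and
\[
P_je^{-n^3\psi(\pp')}=\big(-n^3(\psi_t+\psi_x^3-\eta^2\psi_x)+3\psi_x\psi_{xx}\big)(\pp')\,e^{-n^3\psi(\pp')}.
\]
The derivatives of $\chi$ are supported where $D_j\ge cn^{3/2}$. Therefore
\begin{equation}\label{beam}
|U_j|+n^{-1}|\partial_xU_j|+|P_jU_j|\le Ce^{-\varphi-cD_j^2},
\end{equation}
and $U_j\ge ce^{-\varphi}$ where $D_j\le1$. Moreover, $U_j$ is supported in $n^2/2\le x\le5n^2$.

We add one term $j=0$, with $n=1$ and $\eta=0$. It is a smooth function $U_0(x)$ equal to $e^x$ for $x\le n_0^2$ and to $0$ for $x\ge n_0^2+1$.

Choose real functions $Y_j\in C_c^\infty(\R^{d-1})$ with pairwise disjoint supports and
\[
\|Y_j\|_{L^2}=1,\qquad\|(\Delta_y+n^2\eta^2)Y_j\|_{L^2}\le n^{-1},\qquad\|Y_j\|_{H^m}\le C_mn^m.
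\]
For instance, normalize $\cos(n\eta y_1)$ times a sufficiently wide, suitably translated cutoff. Set $w:=\sum_jU_jY_j$. Then
\[
[w]^2=\sum_jU_j^2,\qquad[Pw]^2\le\sum_j\big(|P_jU_j|+n^{-1}|\partial_xU_j|\big)^2 .
\]
For $x\ge n_0^2$, some $D_j$ is at most $1$, and only boundedly many values of $n$ contribute. By \eqref{beam} and the separation of the points $\pp$, we get $ce^{-\varphi}\le[w]\le Ce^{-\varphi}$ and $[Pw]\le Ce^{-\varphi}$ there. For $x\le n_0^2$, we have $[Pw]\le Ce^x\le C[w]$.

Finally, each derivative of $U_jY_j$ costs only a power of $n$, and $n^2$ is comparable to $x$ on its support when $j\ge1$. So $w\in C([0,T];H^s)$ for all $s$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $s\ge2$ is an integer, and we put $m:=s+3$. Write $X=z\omega+X'$ with $X'\in\omega^\perp$. We construct a complex $w$ whose Fourier transform in $X'$ is supported in an open half-space bounded by a hyperplane through the origin. Taking the real part then divides both $[w]$ and $[Pw]$ by $\sqrt2$.

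Let $p(\zeta):=\zeta_1(\zeta\cdot\zeta)$ for $\zeta\in\mathbb C^d$, so that $q=\omega\cdot\nabla p$. If $\beta(z,t)$ is affine in $z$, then
\begin{equation}\label{transport}
P\big(e^{i\zeta\cdot X+itp(\zeta)}\beta\big)=e^{i\zeta\cdot X+itp(\zeta)}\big(\partial_t\beta-q(\zeta)\partial_z\beta\big).
\end{equation}
On the plane spanned by $\omega$ and the $x$-axis, the eigenvalues $2\kappa\pm1$ of $q$ have opposite signs. So this plane contains a vector $\xi$, not parallel to $\omega$, with $q(\xi)=0$, and necessarily $\omega\cdot\nabla q(\xi)\ne0$. Normalize $\xi$ so that its component $\xi'$ in $\omega^\perp$ has length one. For $k\ge1$, let $\zeta_k:=8^k\xi\pm i2^{-k}\omega$, where $\pm$ is the sign of $z$. Then
\[
|\operatorname{Im}p(\zeta_k)|=|\kappa|8^{-k},\qquad|q(\zeta_k)|\ge c4^k .
\]

Set $z_k:=10k2^k$ and $I_k:=[\frac T6(1+\frac1k),\,T-\frac T6(1+\frac1k)]$. Choose smooth functions as follows:
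\begin{itemize}
\item $\tau_k(t)\in[0,1]$ equals $1$ on $I_k$, is supported in $I_{k+1}$, and satisfies $|\tau_k^{(j)}|\le C_jk^{2j}$;
\item $\chi_k$ equals $1$ on $[2,z_k]$, is supported in $[1,z_k+1]$, and has derivatives bounded uniformly in $k$;
\item $Y_k(X')$ has $L^2$ norm one and Fourier support in the ball of radius $64^{-k}$ about $0$.
\end{itemize}
Define
\[
G_k:=8^{-mk}\chi_k(|z|)\,e^{i\zeta_k\cdot X+itp(\zeta_k)}\Big(\tau_k(t)+\frac{z\,\tau_k'(t)}{q(\zeta_k)}\Big)Y_k(X'),\qquad W_k:=8^{-mk}e^{-2^{-k}|z|}.
\]
The series $\sum G_k$ converges in $C([0,T];H^s)$, and
\begin{equation}\label{lower}
[G_k]\ge cW_k\quad\text{for }2\le|z|\le z_k,\ t\in I_k.
\end{equation}

We next estimate $PG_k$. After conjugation by the exponential, the spatial part of $P$ has no term of order zero, and its coefficients are $O(64^k)$. Hence $[PG_k]\le C64^kW_k$ everywhere. For $2\le|z|\le z_k$ we have the better bound $[PG_k]\le CW_k$. Indeed, the terms in which $Y_k$ is differentiated gain a factor $64^{-k}$, while by \eqref{transport} the remaining term has the bounded amplitude $z\tau_k''/q(\zeta_k)$.

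Now $W_k\le CW_{k+1}$ for all $z$. For $|z|\ge z_k$ we even have $64^kW_k\le CW_{k+1}$, because $64<e^5$. Since $G_k$ is supported where $t\in I_{k+1}$ and $|z|\le z_{k+1}$, \eqref{lower} gives
\begin{equation}\label{next}
[PG_k]\le C[G_{k+1}]\quad\text{for }|z|\ge2,\qquad\sum_k[PG_k]^2\le C\quad\text{for }|z|\le2 .
\end{equation}
Choosing $k$ with $2^k\le|z|<2^{k+1}$ in \eqref{lower}, we also get
\begin{equation}\label{poly}
\sum_k[G_k]^2\ge c|z|^{-6m}\quad\text{for }|z|\ge2,\ t\in I_1=[T/3,2T/3].
\end{equation}

It remains to attach the data at the two times. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For $j=0,1$, take a Schwartz function $Z_j(X')$ of $L^2$ norm one, with Fourier support in the ball of radius $\frac14$ about $(j+1)\xi'$. Let $w^j$ solve $Pw^j=0$ with $w^j(jT)=\chi(z/B)Z_j(X')$. These solutions are Schwartz functions of $X$, uniformly in $t$. The Fourier representation and dominated convergence show that $[w^j]\to1$ as $B\to\infty$, uniformly for $|z|\le2$ and $t\in[0,T]$. Fix $B$ so that $[w^j]\ge\frac12$ on this set.

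Let $\rho$ be smooth, equal to $1$ on $[0,T/2]$ and to $0$ on $[2T/3,T]$, and put
\[
w:=\rho(t)w^0+\rho(T-t)w^1+\sum_kG_k .
\]
The summands have disjoint Fourier supports in $X'$, all contained in the half-space $\{\eta\cdot\xi'>0\}$. So they are orthogonal on each hyperplane, and $[w]\ge\frac12$ for $|z|\le2$. The errors $PG_k$ are controlled by \eqref{next}. The errors $\rho'(t)w^0$ and $\rho'(T-t)w^1$ are supported in $t\in I_1$ and decay rapidly in $z$, so they are controlled by \eqref{poly}. Thus $[Pw]\le C[w]$. Finally, $w(0)=w^0(0)$ and $w(T)=w^1(T)$ are nonzero and supported in $\{|z|\le B\}$.
\end{proof}

\end{document}
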